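\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A counting argument for \\planar graph recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Feghali proved that any two $10$-colorings of an $n$-vertex planar graph are joined by at most $8n$
single-vertex recolorings, and that $7$ colors and $7n$ recolorings suffice in the triangle-free case.
We give a short self-contained proof, in which planarity is used only to bound the number of edges.
The proof improves the bounds to $7n$ and $5n$, respectively, and applies to list colorings.
\end{abstract}

\section{Introduction}

How many colors are needed to pass between any two proper colorings of a graph in linearly many steps,
if each step recolors one vertex and keeps the coloring proper?
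This is a basic question of combinatorial reconfiguration, an area surveyed in~\cite{heuvel,nishimura}.
To state it precisely, let $R_k(G)$ be the graph on the proper colorings of $G$ with colors $1,\ldots,k$
in which adjacency means disagreeing on a single vertex.  We want $R_k(G)$ to have diameter $O(|V(G)|)$.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors;
equivalently, if all its non-empty subgraphs have minimum degree at most $d$.
Bousquet and Perarnau~\cite{BP} showed that $2d+2$ colors suffice for such graphs.
This gives $12$ colors for planar graphs and $8$ for triangle-free planar graphs.
Both numbers were lowered by Dvo\v{r}\'ak and Feghali.

\begin{theorem}[Dvo\v{r}\'ak and Feghali~\cite{DF}]\label{thm:DF}
For every $n$-vertex planar graph $G$, the diameter of $R_{10}(G)$ is at most $8n$.
If in addition $G$ has no triangles, then the diameter of $R_7(G)$ is at most $7n$.
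\end{theorem}

Their first proof of the bound for $10$ colors~\cite{DFupdate} used discharging.
The proof in~\cite{DF} frees one color by a two-phase induction along the outer face, modeled on Thomassen's
$5$-choosability proof~\cite{T94}.  It then applies the theorem of Bousquet and Perarnau, together with
Thomassen's partition of a planar graph into an independent set and a $3$-degenerate graph~\cite{T01}.

Dvo\v{r}\'ak and Feghali conjectured that the diameters remain linear for list colorings, and that $6$ colors suffice
for planar graphs of girth at least five.  Cranston confirmed these conjectures by discharging.
He recolors each vertex at most $30$ times in the triangle-free case and at most $12$ times in the case of girth five~\cite{C7}.
For general planar graphs, he uses $36$ reducible configurations and obtains a bound of several hundred recolorings per vertex~\cite{C10}.

We prove all of these statements by one argument, with smaller constants.
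Given a \emph{list assignment} $L$, which specifies a set $L(v)$ of colors for each vertex $v$,
an \emph{$L$-coloring} is a proper coloring in which each vertex $v$ has a color from $L(v)$.
When we \emph{transform} one $L$-coloring into another, we recolor one vertex at a time and pass only through $L$-colorings.

\begin{theorem}\label{thm:planar}
Let $G$ be a planar graph with a list assignment $L$.  Suppose that
\begin{itemize}
\item[(a)] all lists have size at least $10$, and $t=7$; or
\item[(b)] $G$ is triangle-free, all lists have size at least $7$, and $t=5$; or
\item[(c)] $G$ has girth at least five, all lists have size at least $6$, and $t=4$.
\end{itemize}
Then every $L$-coloring of $G$ can be transformed into every other one so that each vertex is recolored at most $t$ times.
\end{theorem}

Taking all lists equal to $\{1,\ldots,10\}$ in (a) and to $\{1,\ldots,7\}$ in (b) gives Theorem~\ref{thm:DF},
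with $7n$ and $5n$ in place of $8n$ and $7n$.

\section{The proof idea}

Only the density of the graph matters.  Call $G$ \emph{$k$-sparse} if
$$3|E(H)|<(k-1)|V(H)|$$
for every non-empty subgraph $H$ of $G$, that is, if the maximum average degree of $G$ is less than $\frac23(k-1)$.

\begin{theorem}\label{thm:sparse}
Let $k$ and $d$ be positive integers, let $G$ be a $k$-sparse $d$-degenerate graph, and let $L$ assign to its vertices
lists of size at least $k$.  Then every $L$-coloring $\alpha$ of $G$ can be transformed into every $L$-coloring $\beta$
so that each vertex is recolored at most $\lfloor (k+d)/2\rfloor$ times.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
By Euler's formula, every non-empty subgraph $H$ of $G$ has fewer than $3|V(H)|$ edges in case (a),
fewer than $2|V(H)|$ in case (b), and fewer than $\frac53|V(H)|$ in case (c).
Hence Theorem~\ref{thm:sparse} applies with $(k,d)$ equal to $(10,5)$, $(7,3)$ and $(6,3)$, respectively.
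\end{proof}

To motivate the proof of Theorem~\ref{thm:sparse}, recall the argument of Bousquet and Perarnau~\cite{BP},
now known as the Extension Lemma~\cite{BBFHMP,C7}.
Delete a vertex $v$, recolor the remaining graph by induction, and move $v$ whenever a neighbor is about to take its color.
If the new color of $v$ is chosen to survive the next $\deg v$ recolorings of its neighbors as well,
then $v$ need not move more often than they do.  Thus each neighbor costs $v$ two colors: one for its current color,
and one for looking ahead.  With ten colors we can afford degree four, but not degree five.

Let us instead delete a whole set $S$, and let the vertices of $S$ simply avoid each other's current colors.
A neighbor outside $S$ still costs two colors, but a neighbor in $S$ costs only one.
So we need a set $S$ in which each vertex has total cost at most $k-2$.
This way of extending a recoloring is due to Cranston~\cite{C10}, whose work is the closest to ours.
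For $k=10$, he calls a vertex of cost at most $8$ a \emph{well}.  His configurations may also contain vertices of cost $9$,
which must be supported by wells along trees, and he finds these configurations by discharging.
Cranston, Wang and Yu~\cite{CWY} develop this further for lists of size six.

The new observation is that a set consisting entirely of wells always exists, and is found by a single count of the edges.
We know nothing about the size or shape of this set, but neither plays any role in the extension.

\section{Preliminaries}

Graphs are finite and simple.  We write $(u,c)$ for the step that gives the color $c$ to the vertex $u$;
if $u$ already has this color, the step does nothing.

Let $S$ be a set of vertices of a graph $G$.  For $v\in S$, let $a(v)$ be the number of neighbors of $v$ outside $S$.
We say that $S$ is \emph{$k$-light} if $S\neq\emptyset$ and
\begin{equation}\label{eq:light}
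\deg v+a(v)\le k-2\qquad\text{for every $v\in S$,}
\end{equation}
where the degree is taken in $G$.  Light sets are relatives of the islands of Esperet and Ochem~\cite{EO},
which were applied to recoloring in~\cite{BBFHMP}.  We obtain one as the set left over by a bootstrap percolation process;
see~\cite{DN} for the corresponding link between percolation and islands.

\begin{lemma}\label{lemma:light}
Every non-empty $k$-sparse graph $G$ has a $k$-light set.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_m$ be a longest sequence of distinct vertices (possibly empty) such that for each $i$,
$$\deg x_i+|N(x_i)\cap\{x_1,\ldots,x_{i-1}\}|\ge k-1.$$
If the sequence contained all vertices, then summing these inequalities would give $2|E(G)|+|E(G)|\ge (k-1)|V(G)|$,
which is false.  Hence $S=V(G)\setminus\{x_1,\ldots,x_m\}$ is non-empty.
No vertex of $S$ can be appended to the sequence, and this is exactly~\eqref{eq:light}.
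\end{proof}

\section{Recoloring sparse graphs}

In the following proof, the vertices of the light set receive their final colors one by one, as in~\cite[Lemma~3]{CWY}.
We include these last steps in the look-ahead, which keeps the constant small.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $t=\lfloor (k+d)/2\rfloor$.  We use induction on $|V(G)|$, the case $V(G)=\emptyset$ being trivial.
Let $S$ be a $k$-light set given by Lemma~\ref{lemma:light}.  By induction, some sequence $\sigma$ of steps
transforms $\alpha$ into $\beta$ on $G-S$ and recolors each vertex at most $t$ times.
Order $S$ as $v_1,\ldots,v_s$ so that the number $b(v_i)$ of neighbors of $v_i$ among $v_1,\ldots,v_{i-1}$ is at most $d$ for each $i$.
Let $\pi$ be the sequence $\sigma$ followed by the steps
$$(v_1,\beta(v_1)),\ldots,(v_s,\beta(v_s)).$$
A \emph{threat} to a vertex $v\in S$ is a step of $\pi$ that comes before $(v,\beta(v))$ and is applied to a neighbor of $v$.
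There are at most $a(v)t+b(v)$ threats to $v$.

Starting from $\alpha$, we perform the steps of $\pi$ in order, inserting extra recolorings as follows.
Just before a step $(u,c)$, we consider in turn each vertex $v\in S$ that currently has color $c$ and to which this step is a threat.
The vertex $v$ \emph{dodges}: it takes a color from $L(v)$ that differs from
\begin{itemize}
\item the current colors of its neighbors,
\item the color $c$, and
\item the colors assigned by the next $a(v)$ threats to $v$ after this one (or by all remaining ones, if there are fewer).
\end{itemize}
By~\eqref{eq:light}, at most $\deg v+1+a(v)\le k-1$ colors are excluded, so such a color exists.

Dodges clearly keep the coloring proper.  So does the step $(u,c)$, since after the dodges no neighbor $w$ of $u$ has color $c$.
Indeed, if the step is a threat to $w$, then the dodges ensure this.  If it is not, there are two possibilities.
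\begin{itemize}
\item The step belongs to $\sigma$ and $w\notin S$.  Then $w$ does not have color $c$, because $\sigma$ keeps
the coloring of $G-S$ proper and dodges only affect $S$.
\item The step is $(v_i,\beta(v_i))$, and $w\notin\{v_i,\ldots,v_s\}$.  Then $w$ already has its color $\beta(w)\neq\beta(v_i)$,
because a vertex of $S$ never dodges after its own step of $\pi$.
\end{itemize}
Thus we transform $\alpha$ into $\beta$, and each vertex outside $S$ is recolored at most $t$ times.

Finally, consider $v\in S$, and write $a=a(v)$ and $b=b(v)$.  Since $a+b\le\deg v$, the inequality~\eqref{eq:light} gives
$2(a+b)\le(\deg v+a)+b\le k-2+d$, and so $a+b\le t-1$.  The number of threats to $v$ is therefore at most
$$at+b=a(t-1)+(a+b)\le (a+1)(t-1).$$
By the choice of its new color, $v$ dodges at most once in any $a+1$ consecutive threats.
Hence it dodges at most $t-1$ times.  Together with the step $(v,\beta(v))$, it is recolored at most $t$ times.
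\end{proof}

\section{Eliminating a color}

The proof of Theorem~\ref{thm:DF} is complete, and at no point did we need to free a color.
However, the result used for that purpose in~\cite{DF} is of independent interest.
It states that in cases (a) and (b) of Theorem~\ref{thm:planar}, one can reach an $L$-coloring that avoids a prescribed color at each vertex,
while recoloring each vertex at most twice.  Lemma~\ref{lemma:light} shows that once is enough.

\begin{theorem}\label{thm:avoid}
Let $G$ be a $k$-sparse graph, let $L$ assign to its vertices lists of size at least $k$, and let a color $f(v)$ be given for each vertex $v$.
Then every $L$-coloring $\varphi$ can be transformed into an $L$-coloring that differs from $f$ at every vertex,
so that each vertex is recolored at most once.
\end{theorem}
\begin{proof}
We again use induction on $|V(G)|$, and assume that $G$ is non-empty.  Let $S$ be a $k$-light set, let $\sigma$ be the sequence of steps
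that the induction hypothesis gives for $G-S$, and let $\psi$ be the resulting coloring of $G-S$.
Starting from $\varphi$, give each $v\in S$ in turn a color from $L(v)$ that differs from $f(v)$, from the current colors of its neighbors,
and from $\psi(u)$ for each neighbor $u\notin S$.  By~\eqref{eq:light}, at most $1+\deg v+a(v)\le k-1$ colors are excluded.
Then perform $\sigma$.  Each of its steps has the form $(u,\psi(u))$, and so creates no conflict with $S$.
\end{proof}

Theorem~\ref{thm:sparse} also says something beyond planar graphs.  If $G$ has maximum average degree less than an integer $D$,
then $R_k(G)$ has linear diameter for every $k\ge\frac32D+1$.  For $D\ge4$, this covers a part of the range $k<2D$
in which Zheng and Lu~\cite{ZL} obtain the bound $O(n\log n)$ and ask for a linear one.
It falls short of the conjecture of Cambie, Cames van Batenburg and Cranston~\cite{CCC} that lists exceeding the maximum average degree by two suffice,
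and for lists of size five and six, denser graphs are handled in~\cite{CWY}.
Nor does it decide whether nine colors suffice for planar graphs, as asked in~\cite{DF}:
for $k=9$, the count in Lemma~\ref{lemma:light} needs fewer than $\frac83n$ edges.

\end{document}
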